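# Noncontextual Models and the Critical Visibility of Three-Mode-Entangled Single Neutron Interferometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** A neutron entangled in spin, path and energy produces a fringe $1+V\cos(\alpha+\chi+\gamma)$ in three adjustable phases, and the Mermin witness excludes noncontextual hidden variables when $V>1/2$. We study the critical visibility $V_c$ below which no witness can exclude them, whatever the number of phase settings. A mixture of square-wave responses with Möbius weights reproduces the fringe exactly at $V_*=2\pi^3/[105\,\zeta(3)]=0.4913209\ldots$. This exceeds the best published lower bound and agrees to five digits with the best numerical estimate of $V_c$. Our main result is that $V_*$ is nevertheless not the threshold: $V_c>V_*$ strictly. The better model places sidebands on long arithmetic progressions along which the Möbius function has prescribed signs. We also disprove the conjecture of Designolle, Vértesi and Pokutta that the symmetrized polytope of classical correlations for equally spaced settings is always a cross-polytope. For three modes it fails with 17 settings and with every odd number of settings from 41 on.

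## I. Introduction

Neutron interferometers can entangle the spin, path and energy of one particle, and both perfect-crystal and spin-echo instruments have been used to test contextuality with such states [1,2]. Lu *et al.* [3] gave an operator description of these instruments and expressed the Mermin witness [4] in terms of count rates. That witness uses two settings per mode and is violated when the fringe visibility exceeds $1/2$. The phase shifters, however, can be tuned continuously. It is therefore natural to ask for the visibility $V_c$ at which the complete fringe ceases to have a classical explanation.

The same question has a long history in Bell tests with Greenberger–Horne–Zeilinger (GHZ) states. Żukowski's continuous-setting inequality [5] gives $V_c\le16/\pi^3\approx0.516$. Multisetting generalizations of Mermin's inequality are now used to benchmark large GHZ states [6]. For three parties, inequalities stronger than Mermin's were found by computer [7,8], and Ref. [8] also obtained $V_c\ge0.48453$.

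The best published results are due to Designolle, Vértesi and Pokutta [9]. Their enumeration for up to 26 equally spaced settings gives $V_c\le0.49143$. A computation with 224 settings and a heuristic optimizer gives the estimate $0.49132$, and with it a lower bound just under $0.49129$. They also conjectured that the underlying polytope is always a cross-polytope.

In this paper we prove that

$$
V_c>V_*\equiv\frac{2\pi^3}{105\,\zeta(3)}=0.4913209\ldots \tag{1}
$$

The weaker statement $V_c\ge V_*$ follows by cancelling the higher harmonics of a square-wave model with rescaled copies of that model. This technique is not ours. It goes back to Krivine's treatment of the two-dimensional Grothendieck constant [10], and Branciard and Gisin used it to simulate GHZ correlations with communication [11]. Since $V_*$ matches the numerical estimate, one would expect it to be the exact threshold. The main content of Eq. (1) is that it is not. Our proof does not give the size of the excess, and we do not determine $V_c$ exactly. Our second result is a family of counterexamples to the cross-polytope conjecture.

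Section II defines the models and the threshold. In Sec. III we introduce two classical response functions, and in Sec. IV we combine them to prove Eq. (1). Section V treats finitely many settings. Section VI relates the results to the neutron data, and Sec. VII discusses what remains open. The Appendix derives the one fact about the Möbius function that we need from a theorem of Green, Tao and Ziegler.

## II. Background

### A. Count Rates and the Mermin Witness

Let $\alpha$, $\chi$ and $\gamma$ be the spin, path and energy phases. At visibility $V$ the count rate is proportional to $1+V\cos(\alpha+\chi+\gamma)$. Following Ref. [3], a shift of one phase by $\pi$ selects the opposite outcome in that mode. Normalizing over the eight shifted settings gives the probabilities of the outcomes $a_s,a_p,a_e=\pm1$:

$$
p(a_s,a_p,a_e|\alpha,\chi,\gamma)=\tfrac18\big[1+a_sa_pa_e\,V\cos(\alpha+\chi+\gamma)\big]. \tag{2}
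$$

All one-mode and two-mode correlators vanish. The Mermin witness takes the value $M=4V$, and its classical bound is $2$.

### B. Noncontextual Models

A noncontextual hidden-variable (NCHV) model consists of a random variable $\omega$, independent of the settings, and three functions $a_s(\alpha,\omega)$, $a_p(\chi,\omega)$, $a_e(\gamma,\omega)$ with values $\pm1$. Each function changes sign when its phase is shifted by $\pi$.

We define $V_c$ as the supremum of the visibilities for which one such model reproduces Eq. (2) at all phases. Adding noise lowers $V$, so a model exists for every $V<V_c$, and no witness can then be violated. The same number is the Bell-locality threshold of the noisy three-qubit GHZ state under equatorial projective measurements.

## III. Classical Response Functions

### A. Random Phase Offsets

Let $\mathbb O=\{1,3,5,\ldots\}$. In Secs. III and IV, summation indices run over $\mathbb O$ unless stated otherwise. We work with real summable sequences $y=(y_k)_{k\in\mathbb O}$ and the norm $\|y\|=\sum_k|y_k|$. The unit vectors are $e_k$, and we set $e_{-k}=-e_k$. To a sequence $y$ we associate the correlation

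$$
E_y=\frac{16}{\pi^3}\sum_k y_k\sin k\Theta,\qquad \Theta=\alpha+\chi+\gamma+\frac\pi2 . \tag{3}
$$

Let $\mathcal C$ be the set of $y$ for which some NCHV model has $\langle a_sa_pa_e\rangle=E_y$ and vanishing lower correlators. Equation (2) has a model exactly when $(\pi^3V/16)\,e_1\in\mathcal C$.

The set $\mathcal C$ is closed under discrete and continuous mixtures. Reversing the outcome of one mode shows that $\mathcal C=-\mathcal C$, so $\mathcal C$ also contains $0$.

By a response function we mean an odd, piecewise continuous function with $|f|\le1$ and $f(\theta+\pi)=-f(\theta)$. We write its Fourier series as

$$
f(\theta)=\frac4\pi\sum_kF_k\sin k\theta .
$$

Draw $t_1,t_2$ independently and uniformly from the circle, and set $t_3=-t_1-t_2$. Given these offsets, let the three modes respond independently with means

$$
f(\alpha+t_1),\qquad f(\chi+t_2),\qquad -f(\gamma+\tfrac\pi2+t_3).
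$$

This is an NCHV model. To see it, add to $\omega$ one uniform number in $[-1,1]$ per mode. For phases in $[0,\pi)$, output $+1$ when that number is below the mean and $-1$ otherwise. Extend to the remaining phases by the sign rule.

Any two offsets are independent and $f$ has zero mean, so the lower correlators vanish. The three-mode correlator is $-(f*f*f)(\Theta)$, where $*$ is convolution with respect to $d\theta/2\pi$. This function is continuous, and the triple convolution of $\sin k\theta$ is $-\frac14\sin k\theta$. The correlator therefore equals Eq. (3) with $y_k=F_k^3$ at every angle:

$$
\sum_kF_k^3\,e_k\in\mathcal C . \tag{4}
$$

### B. Square Wave

The simplest response function is

$$
s(\theta)=\operatorname{sgn}\sin\theta=\frac4\pi\sum_j\frac{\sin j\theta}{j}.
$$

Applying Eq. (4) to $s(h\theta)$, with $h\in\mathbb O$, gives

$$
s_h\equiv\sum_j j^{-3}e_{jh}\in\mathcal C. \tag{5}
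$$

### C. Modulated Square Wave

Our second response function advances or delays the square wave by $\delta$, with a bias that depends on the phase. For an even integer $r$ not divisible by $h$, let

$$
f(\theta)=\frac{1+\sin r\theta}{2}\,s(h\theta+\delta)+\frac{1-\sin r\theta}{2}\,s(h\theta-\delta).
$$

This function is odd, changes sign under $\theta\to\theta+\pi$, and satisfies $|f|\le1$. Expanding the square waves gives

$$
\frac\pi4f(\theta)=\sum_j\frac{\cos j\delta}{j}\sin jh\theta+\sum_{j\in\pm\mathbb O}\frac{\sin j\delta}{2j}\sin(r+jh)\theta .
$$

The frequencies $jh$ and $|r+jh|$ that appear here are all distinct, since a coincidence would imply $h\mid 2r$ and hence $h\mid r$. Equation (4) then gives

$$
w(h,r,\delta)\equiv\sum_j\frac{\cos^3j\delta}{j^3}\,e_{jh}+\sum_{j\in\pm\mathbb O}\frac{\sin^3j\delta}{8j^3}\,e_{r+jh}\in\mathcal C. \tag{6}
$$

Compared with $s_h$, the harmonics $jh$ are reduced and sidebands appear on the arithmetic progression $r+jh$.

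## IV. Noncontextual Models of the Fringe

### A. Model with Square Waves

Let $\mu$ be the Möbius function. It equals $(-1)^i$ on products of $i$ distinct primes and vanishes on integers that are not squarefree. Define the linear map

$$
Te_k=\sum_d\frac{\mu(d)}{d^3}\,e_{dk}.
$$

Because $\sum_{d|n}\mu(d)$ vanishes for $n>1$, the map $T$ is the inverse of $e_h\mapsto s_h$. Its operator norm satisfies $\|T\|\le\Lambda$ and $\|T-1\|\le\Lambda-1$, where

$$
\Lambda=\sum_d\frac{\mu(d)^2}{d^3}=\frac89\,\frac{\zeta(3)}{\zeta(6)}=\frac{840\,\zeta(3)}{\pi^6}<1.051 .
$$

Every sequence can be written as $y=\sum_h(Ty)_h\,s_h$. By Eq. (5) and the properties of $\mathcal C$,

$$
y\in\|Ty\|\,\mathcal C. \tag{7}
$$

For $y=e_1$ this gives $e_1\in\Lambda\,\mathcal C$, which is a model at visibility $16/(\pi^3\Lambda)=V_*$. Explicitly, one picks an odd squarefree $h$ with probability $1/(\Lambda h^3)$, uses the response $s(h\theta)$, and reverses one outcome if $\mu(h)=-1$.

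To prove Eq. (1) we must show that $e_1\in\Lambda'\mathcal C$ for some $\Lambda'<\Lambda$.

### B. A Criterion for Improvement

Define

$$
\Phi(z)=\sum_k\mu(k)z_k-\sum_{k:\,\mu(k)=0}|z_k| .
$$

This functional is positively homogeneous and obeys

$$
\Phi(z+z')\ge\Phi(z)+\Phi(z'),\qquad|\Phi(z)-\Phi(z')|\le\|z-z'\|. \tag{8}
$$

It measures the first-order change of the cost in Eq. (7). Indeed $(Te_1)_k=\mu(k)/k^3$, and the $k$th term of the difference quotient is bounded by $|z_k|$. Dominated convergence therefore gives

$$
\|Te_1-\tau z\|=\Lambda-\tau\,\Phi(z)+o(\tau),\qquad\tau\to0^+. \tag{9}
$$

Take finitely many odd squarefree $h$. For each, choose an even $r_h$ not divisible by $h$ and a finite positive measure $\rho_h$ on $\delta>0$, of total mass $W_h$. Form the variation

$$
D=\sum_h\mu(h)\int\big[w(h,r_h,\delta)-s_h\big]\,d\rho_h(\delta). \tag{10}
$$

We claim that

$$
\Phi(TD)>0\quad\Longrightarrow\quad V_c>V_* . \tag{11}
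$$

To show this, put $W=\sum_hW_h$ and $\bar w=\sum_h\mu(h)\int w\,d\rho_h$. Then $\bar w\in W\mathcal C$ by Eq. (6). Also $T\bar w=TD+\sum_h\mu(h)W_he_h$, so Eq. (8) gives $\Phi(T\bar w)\ge\Phi(TD)+W$.

Now write $e_1=\tau\bar w+(e_1-\tau\bar w)$ and apply Eq. (7) to the second term. This gives $e_1\in\Lambda'\mathcal C$ with

$$
\Lambda'=\tau W+\|Te_1-\tau T\bar w\|\le\Lambda-\tau\,\Phi(TD)+o(\tau).
$$

For small $\tau>0$ we have $\Lambda'<\Lambda$, which proves Eq. (11).

### C. Averaging over the Delay

Fix $0<\epsilon<1$ and average Eq. (6) with the measure $\delta^{\epsilon-3}d\delta$. Substituting $x=|j|\delta$ in each term yields

$$
\int_0^\infty\big[w(h,r,\delta)-s_h\big]\delta^{\epsilon-3}d\delta
=-\kappa\sum_j\frac{e_{jh}}{j^{1+\epsilon}}+g\sum_{j\in\pm\mathbb O}\frac{e_{r+jh}}{|j|^{1+\epsilon}}, \tag{12}
$$

where

$$
\kappa=\int_0^\infty(1-\cos^3x)\,x^{\epsilon-3}dx,\qquad g=\frac18\int_0^\infty x^{\epsilon-3}\sin^3x\,dx .
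$$

The same substitution, with absolute values, shows that the integral in Eq. (12) converges absolutely in norm. The measure has infinite mass near $\delta=0$, but its restrictions to $\delta\ge\delta_0>0$ are finite. Since $\Phi\circ T$ is continuous, a strict inequality $\Phi(TD)>0$ survives such a restriction for small $\delta_0$. We may therefore use this measure in Eq. (11).

We need two estimates. First, $1-\cos^3x\le\min(3x^2/2,\,2)$. Second, dominated convergence applies to $g$, and $\int_0^\infty(\sin x/x)^3dx=3\pi/8$. Hence

$$
0<\kappa\le\frac{3}{2\epsilon}+2,\qquad \lim_{\epsilon\to0}g=\frac{3\pi}{64}. \tag{13}
$$

From now on $\epsilon$ is small enough that $g>0$.

### D. Combining the Harmonics

The first term of Eq. (12) is a loss. We sum over a family of values of $h$ for which the losses almost cancel while the sidebands add up.

In the Appendix we show that, for every odd $K$, there are an odd integer $L$ and an even integer $r$ with $KL<r<(K+1)L$ and the following two properties:

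1. $\mu(L)=1$, and $L$ has no prime factor $\le K$.
2. If $d\in\mathbb O$ and $j\in\pm\mathbb O$ satisfy $d,|j|\le K$, and $d|j|$ is squarefree, then $\mu\big(d(r+jL)\big)=\mu(d)$.

In Eq. (10) take $h=dL$ for every odd squarefree $d\le K$, with $r_h=dr$ and $d\rho_h=d^{-1-\epsilon}\delta^{\epsilon-3}d\delta$. Property 1 gives $\mu(h)=\mu(d)$. Also $h\nmid r_h$, because $L\nmid r$. Equation (12) gives $D=-\kappa A+gB$, where

$$
A=\sum_{d\le K}\sum_j\frac{\mu(d)}{(dj)^{1+\epsilon}}\,e_{djL},\qquad
B=\sum_{d\le K}\sum_{j\in\pm\mathbb O}\frac{\mu(d)}{(d|j|)^{1+\epsilon}}\,e_{d(r+jL)} .
$$

To bound these vectors we introduce

$$
Z=\sum_j\frac1{j^{1+\epsilon}},\qquad Y=\sum_d\frac{\mu(d)^2}{d^{1+\epsilon}},\qquad
R_K=\sum_{d>K}\frac1{d^{1+\epsilon}},\qquad H_K=\sum_{d,j\le K}\frac{\mu(dj)^2}{(dj)^{1+\epsilon}} .
$$

If the sum over $d$ in $A$ were unrestricted, Möbius inversion would reduce it to the single vector $e_L$. Therefore

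$$
\|A\|\le1+R_KZ. \tag{14}
$$

The vector $B$ is a positive combination of the vectors $\mu(d)\,e_{d(r+jL)}$ with $d$ squarefree. The total weight is at most $2YZ$, so $\|B\|\le2YZ$. Each of these vectors has $\Phi\ge-1$. Those covered by property 2 have $\Phi=+1$, and their total weight is $2H_K$. Equation (8) then gives

$$
\Phi(B)\ge4H_K-2YZ .
$$

Using $\|T-1\|\le\Lambda-1$, we obtain

$$
\Phi(TB)\ge\Phi(B)-(\Lambda-1)\|B\|\ge4H_K-2\Lambda YZ. \tag{15}
$$

Equations (8), (14) and (15) combine to

$$
\Phi(TD)\ge g\,(4H_K-2\Lambda YZ)-\kappa\Lambda\,(1+R_KZ). \tag{16}
$$

The right-hand side does not depend on $L$ or $r$.

Let $K\to\infty$ at fixed $\epsilon$. Then $R_K\to0$, and $H_K$ tends to a limit $H$. With $x_p=p^{-1-\epsilon}$ and products over odd primes,

$$
H=\prod_p(1+2x_p),\qquad Y=\prod_p(1+x_p),\qquad Z=\prod_p(1-x_p)^{-1}.
$$

Since $x_p<1/p$,

$$
\frac H{YZ}=\prod_p\Big(1-\frac{2x_p^2}{1+x_p}\Big)\ge1-\sum_{n=3,5,7,\ldots}\frac2{n(n+1)}=2-2\ln2>0.61 .
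$$

It follows that $4H-2\Lambda YZ>(2.44-2.102)\,YZ>YZ/3$.

Comparison with an integral gives $Z\ge1/(2\epsilon)$. Together with Eq. (13), this shows that the limit of the right-hand side of Eq. (16) exceeds

$$
\frac1\epsilon\left[\frac{gY}{6}-\Lambda\Big(\frac32+2\epsilon\Big)\right]. \tag{17}
$$

As $\epsilon\to0$, we have $g\to3\pi/64$, while $Y\to\infty$ because $\sum_p1/p$ diverges. We can therefore fix $\epsilon$ so that Eq. (17) is positive. We then fix $K$ so that the right-hand side of Eq. (16) is positive, and finally take $L$ and $r$ from the Appendix.

For these choices $\Phi(TD)>0$. By Eq. (11), $V_c>V_*$, which proves Eq. (1).

## V. Finitely Many Phase Settings

Suppose that each phase is restricted to the values $\pi x/m$, with $x\in\mathbb Z_{2m}$. A deterministic assignment for one mode is a sequence $a(x)=\pm1$ with $a(x+m)=-a(x)$. Its Fourier coefficients are

$$
\hat a(k)=\frac1{2m}\sum_xa(x)\,e^{-i\pi kx/m},\qquad k\text{ odd}.
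$$

Reference [9] averages the three-mode correlations over shifts of the settings that sum to zero, over the reflection $x\to-x$, and over permutations of the modes. What survives are the numbers $\operatorname{Re}[\hat a_s\hat a_p\hat a_e](k)$, for odd $k$ with $1\le k\le m$. Let $\mathcal P_m$ be the convex hull of these vectors.

The conjecture of Ref. [9], made for any number of parties, is that this polytope is affinely equivalent to a cross-polytope of dimension $\lceil m/2\rceil$. For odd $m$ it would then have exactly $m+1$ vertices. We exhibit $m+1$ vertices and then a point of $\mathcal P_m$ outside their convex hull. Throughout this section $m$ is odd.

### A. Square-Wave Vertices

Put $q(k)=m/\gcd(k,m)$ and $A_q=1/[q\sin(\pi/2q)]$. The numbers $A_q$ decrease from $A_1=1$ and $A_3=2/3$ towards $2/\pi$.

As $x$ varies, the angle $\pi kx/m$ runs uniformly over the multiples of $\pi/q$, where $q=q(k)$. Hence, for any real $\vartheta$,

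$$
\operatorname{Re}\big[e^{i\vartheta}\hat a(k)\big]\le\frac1{2q}\sum_{x\in\mathbb Z_{2q}}\Big|\cos\Big(\frac{\pi x}q-\vartheta\Big)\Big|=A_q\cos\vartheta_0 ,
$$

where $\vartheta_0$ is the distance from $\vartheta$ to the nearest multiple of $\pi/q$. When $\vartheta_0=0$ none of the cosines vanishes, because $q$ is odd. Thus $|\hat a(k)|\le A_{q(k)}$, with equality only for translates of $c_k(x)=\operatorname{sgn}\cos(\pi kx/m)$.

We use the rescaled coordinates

$$
y_k=\operatorname{Re}[\hat a_s\hat a_p\hat a_e](k)\big/A_{q(k)}^3 .
$$

Let $v^{(k)}$ be the point obtained when all three modes use $c_k$. We always have $y_k\le1$. Equality requires three translates of $c_k$ whose translations add up to a period of $c_k$, and then $y=v^{(k)}$. So $v^{(k)}$ is the unique maximizer of $y_k$, and $\pm v^{(k)}$ are vertices of $\mathcal P_m$.

Parseval's identity and $A_q>2/\pi$ give $\sum_{j\le m}|\hat a(j)/A_{q(j)}|^2\le\pi^2/8$. For $a=c_k$ the term $j=k$ equals $1$. Consequently

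$$
\sum_{j\ne k}|v^{(k)}_j|\le\Big(\frac{\pi^2}8-1\Big)^{3/2}<0.114 . \tag{18}
$$

In particular, the $m+1$ vertices $\pm v^{(k)}$ are distinct.

### B. A Further Vertex

Let $\beta=\pi/2m$ and $b_j=\sin\beta/\sin j\beta$, so that $b_j\ge1/j$. A geometric sum gives

$$
|v_j^{(1)}|=b_j^3\,\big(A_m/A_{q(j)}\big)^3 .
$$

For $0<t<1$ define the linear functional

$$
\ell(y)=y_1-t\sum_{j=3,5,\ldots,m-2}\operatorname{sgn}\big(v_j^{(1)}\big)\,y_j .
$$

Let $y'$ be obtained from $v^{(1)}$ by translating the assignment of one mode by one step. Then $y'_j=v^{(1)}_j(1-2\sin^2j\beta)$, and

$$
\ell(y')-\ell(v^{(1)})=2\sin^2\beta\,\Big[\,t\sum_{j=3,5,\ldots,m-2}b_j\Big(\frac{A_m}{A_{q(j)}}\Big)^3-1\Big]. \tag{19}
$$

It suffices to find $t$ for which $v^{(1)}$ maximizes $\ell$ among the points $\pm v^{(k)}$ and Eq. (19) is positive.

For $m\ge41$ take $t=0.79$. By Eq. (18),

$$
\ell(v^{(1)})>1-0.114\,t>0.909,\qquad|\ell(v^{(k)})|<t+0.114=0.904\quad(k\ne1).
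$$

For $j\le m-2$ we have $q(j)\ge3$, so $(A_m/A_{q(j)})^3>(3/\pi)^3>0.87$. Moreover $\frac13+\frac15+\cdots+\frac1{39}>1.479$. Since $0.79\times0.87\times1.479>1.01$, Eq. (19) is positive.

For $m=17$ take $t=0.893$. Here $q(j)=17$ for all $j\le15$, and to four decimals

$$
b_3,\ldots,b_{15}=0.3372,\ 0.2070,\ 0.1531,\ 0.1249,\ 0.1085,\ 0.0990,\ 0.0939 .
$$

These seven numbers satisfy $\sum b_j>1.123$, $\sum b_j^3<0.056$ and $b_3^3<0.039$.

For $k\le15$, multiplication by $k$ permutes the odd residues modulo $34$ other than $17$. The first eight coordinates of $v^{(k)}$ are therefore, up to sign, a permutation of $1,b_3^3,\ldots,b_{15}^3$, with the $1$ in position $k$. Hence $\ell(v^{(1)})>1-0.056\,t>0.949$, whereas

$$
|\ell(v^{(k)})|<1.056\,t+0.039\,(1-t)<0.948\qquad(3\le k\le15).
$$

The remaining vertex has only its last coordinate nonzero, so $\ell(v^{(17)})=0$. Finally $1.123\,t>1.002$, and Eq. (19) is again positive.

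Thus $\mathcal P_m$ has more than $m+1$ vertices for $m=17$ and for every odd $m\ge41$, and the conjecture is false. The vertex enumeration for three parties in Ref. [9] stopped at $m=12$.

## VI. Comparison with Experimental Results

Table I collects the bounds on the critical visibility.

| Source | Method | Bound |
|---|---|---|
| Refs. [3,4] | Mermin witness | $V_c\le0.5$ |
| Ref. [9] | Enumeration, 22 settings | $V_c\le0.49143$ |
| Ref. [8] | Computed model, 16 settings | $V_c\ge0.48453$ |
| Ref. [9] | Computed model, 224 settings | $V_c\gtrsim0.49129$ |
| This work | Analytic model, all settings | $V_c>2\pi^3/[105\,\zeta(3)]=0.4913209\ldots$ |

*Table I. Bounds on the critical visibility for three modes.*

The spin-echo measurement of Ref. [2] found $M=3.052$. For the fringe in Eq. (2) this corresponds to $V=0.763$, well above every entry in the table. All entries refer to the observed visibility, with no correction for beam polarization or analyzing power.

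Equation (1) also limits what any other analysis of this fringe can achieve. For a linear witness built from three-mode correlators, the ratio of the measured value to the classical bound is at most $V/V_c<2.0354\,V$. The Mermin witness attains $2V$. No number of additional phase settings can improve that ratio by as much as $1.8\%$.

## VII. Discussion and Outlook

We have raised the lower bound on the three-mode threshold to a closed form that matches the numerical estimate, and we have shown that the true threshold lies strictly higher. In particular, no family of contextuality or Bell inequalities for this fringe can have critical visibilities that converge to $V_*$. A search for an inequality matching the square-wave model cannot succeed.

The number of modes enters the proof in a specific way. With $n$ modes, the sidebands in Eq. (6) would have total weight of order $\delta^{n-1}$, while the fundamental harmonic is reduced at order $\delta^2$. The two are comparable at $n=3$. Our argument therefore says nothing about four or more modes, such as a neutron also entangled in orbital angular momentum. The counterexamples of Sec. V likewise concern three modes only.

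The size of $V_c-V_*$ remains open. Combining Eq. (1) with the upper bound of Ref. [9] gives

$$
0<V_c-V_*<1.1\times10^{-4}.
$$

Our construction uses a very large $L$, whose square wave has weight of order $L^{-3}$ in the model. The gain that it provides is far too small to be seen in an experiment. An explicit lower bound on the gap, and a witness that attains $V_c$, are still to be found.

## Appendix: Progressions with Prescribed Möbius Signs

Here we construct the integers $L$ and $r$ used in Sec. IV D. Let $\lambda$ be the Liouville function. It is completely multiplicative, equals $-1$ on primes, and agrees with $\mu$ on squarefree integers.

We use Proposition 9.1 of Green and Tao [12]. Its two hypotheses were subsequently proved in Refs. [13,14], so it holds unconditionally. In two variables it reads as follows.

> Fix finitely many affine-linear forms $\psi_i:\mathbb Z^2\to\mathbb Z$ whose linear parts are nonzero and pairwise nonproportional. Then, as $X\to\infty$,
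> $$\sum_{(u,v)\in\Omega\cap\mathbb Z^2}\ \prod_i\lambda\big(\psi_i(u,v)\big)=o(X^2),$$
> uniformly over convex sets $\Omega\subset[-X,X]^2$ on which the forms are positive.

Given an odd $K$, let $J=K+2$ and fix an integer $P>J\,2^{J+1}$. In particular $P>K$. Put $Q=\prod_{p\le P}p^2$, where the product includes $p=2$. Set $r=Qv$ and consider the $J$ forms

$$
L=1+Qu,\qquad n_j=r+jL=j+Q(v+ju)\qquad(j\in\pm\mathbb O,\ |j|\le K).
$$

Their linear parts are $Q(1,0)$ and $Q(j,1)$, which are pairwise nonproportional.

Let $\Omega$ be the triangle in the $(u,v)$ plane defined by

$$
0<L\le X,\qquad KL<r<(K+1)L .
$$

It lies in a box of side $O(X)$ and contains $X^2/(2Q^2)+O(X)$ lattice points. On it, every form is positive and at most $(2K+1)X$.

Expand the product of the $J$ factors $(1+\lambda(\psi_i))/2$ and apply the quoted theorem to each nonempty subset of the forms. The number of lattice points in $\Omega$ at which $\lambda=+1$ on all $J$ forms is

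$$
\big(2^{-J}+o(1)\big)\frac{X^2}{2Q^2}. \tag{A1}
$$

Next we discard the points at which some form is divisible by $p^2$ for a prime $p>P$. The variable $u$ ranges over an interval of length at most $X/Q$, and so does $v$ for each fixed $u$. The condition $p^2\mid L$ confines $u$ to one residue class modulo $p^2$. For fixed $u$, the condition $p^2\mid n_j$ confines $v$ to one such class. Each form and each prime therefore account for at most

$$
\Big(\frac XQ+1\Big)\Big(\frac X{Qp^2}+1\Big)
$$

points. Summing over the forms and over $P<p\le\sqrt{(2K+1)X}$, we discard at most

$$
\frac{JX^2}{PQ^2}+O(X^{3/2}) \tag{A2}
$$

points. Since $J/P<2^{-J-1}$, the count (A2) is smaller than (A1) for large $X$. We choose any point that remains.

At this point $r$ is even and $KL<r<(K+1)L$. Because $L\equiv1\pmod Q$, the integer $L$ is odd and has no prime factor $\le P$. It is also divisible by no $p^2$ with $p>P$, so it is squarefree and $\mu(L)=\lambda(L)=1$. This is property 1.

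Finally, suppose that $d,|j|\le K$ and that $d|j|$ is squarefree. Since $n_j\equiv j\pmod Q$, no $p^2$ with $p\le P$ divides $n_j$, and no prime factor of $d$ divides $n_j$. Squares of larger primes have already been excluded. Hence $n_j$ is squarefree and coprime to $d$, and

$$
\mu(dn_j)=\mu(d)\,\lambda(n_j)=\mu(d).
$$

This is property 2.
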